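\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\T}{{\cal T}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}
\newcommand{\proof}{\noindent{\bf Proof}.\ }
\newcommand{\bull}{\ \vrule height .9ex width .8ex depth -.1ex\par\medskip}
\newcommand{\point}{\par\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The Burnside-Schur theorem\\ without the locality assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evdokimov and Ponomarenko extended the Burnside-Schur theorem to Schur rings
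over a finite commutative ring with a local primary component. We remove the
locality assumption for every ring that has a local direct factor of order at
least~5. A quasiprimitive Schur ring over such a ring is a Hamming sandwich,
except that one basic set may split when the ring has a field factor. The
bound~5 is best possible. We deduce which of these rings are B-rings. We also
show that the Eberhard-Muzychuk theorem on primitive fusions of tensor powers
of the trivial scheme holds for all alphabets of size at least~5.
\end{abstract}

\section{Introduction}

\point
This paper is concerned with the following result \cite[Theorems~1.1 and~1.4]{EP}.
\medskip

{\bf Theorem (Evdokimov-Ponomarenko).} Suppose that some primary component of a
finite commutative ring $R$ is local, and let $\A$ be a quasiprimitive S-ring
over~$R$. Then $\A$ has rank~2, or $R$ is a field and $\A$ is cyclotomic.
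\medskip

Let us explain the terms (for S-rings over groups see Section~\ref{s2}). All our
coefficient rings $R$ have an identity. Denote by $K_R$ the group of automorphisms
of $R^+$ given by multiplication by units. An S-ring $\A$ over the group $R^+$ is
an {\it S-ring over the ring}~$R$ if $K_R$ permutes its basic sets. It is
{\it quasiprimitive} if $\{0\}$ and $R$ are its only $K_R$-invariant
$\A$-subgroups, and {\it cyclotomic} if its basic sets are the orbits of a
subgroup of~$K_R$. The ring $R$ is in a unique way a direct product of local
rings, its {\it local factors}. A {\it primary component} is the product of all
local factors whose order is a power of a given prime.

For $R=\ZZ_n$ the theorem yields the classical result of Burnside and Schur on
primitive groups with a regular cyclic subgroup. It is also the first step in the
theory of S-rings over products of Galois rings of coprime
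characteristics~\cite{EP2}. However, it says nothing about rings as simple as
$\F_5\times\F_{25}$ or $\ZZ_8\times\ZZ_4$, and a rank~3 example in~\cite{EP} shows
that its conclusion fails for $\ZZ_p\times\ZZ_p$. That example belongs to a family
introduced, in the language of association schemes, by Eberhard~\cite{E}.
\medskip

{\bf Definition.} {\it Let $G=H_1\oplus\dots\oplus H_t$, $t\ge1$, where the $H_a$
are nonzero finite abelian groups of the same order. The support of $z\in G$ is the
set $\{a:\ z_a\ne0\}$, and the weight $\wt(z)$ is its size. An S-ring over $G$ is a
homogeneous Hamming sandwich, briefly a {\rm sandwich}, with blocks
$H_1,\dots,H_t$ if
\begin{enumerate}
\item[{\rm (H1)}] elements with the same support lie in the same basic set,
\item[{\rm (H2)}] elements of the same basic set have the same weight,
\item[{\rm (H3)}] the elements of weight $1$ form a single basic set.
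\end{enumerate}}

{\bf Example.} The sandwiches with one block are the S-rings of rank~2. For any $t$
and any transitive group $\Gamma$ on $\{1,\dots,t\}$, one gets a sandwich by putting
two elements in the same basic set when their supports lie in the same orbit
of~$\Gamma$. The symmetric group gives the {\it Hamming S-ring}, of rank $t+1$.
There are also sandwiches that come from no group~\cite{E}.

\point
Our main result says that sandwiches are essentially all that appears when the
locality assumption is dropped.

\begin{theorem}\label{main}
Let $R$ be a finite commutative ring with a local factor that has order at
least~$5$ or is a primary component. Let $\A$ be a quasiprimitive S-ring over~$R$.
Then, after $\A$ is replaced by its image under a suitable automorphism of $R^+$
commuting with $K_R$, there are a decomposition $R=R_1\times\dots\times R_t$,
$t\ge1$, into rings of the same order and a sandwich $\B$ with blocks
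$R_1,\dots,R_t$ such that one of the following holds:
\begin{enumerate}
\item[{\rm (1)}] $\A=\B$,
\item[{\rm (2)}] $R_1$ is a field, and $\A$ is obtained from $\B$ by splitting the
set of elements of weight $t$ into two or more basic sets, permuted transitively
by~$K_R$. Moreover, every local factor of order at least $5$ is a field and
coincides with some~$R_a$.
\end{enumerate}
\end{theorem}

If a primary component is local, then necessarily $t=1$. In this case (1) says
that $\A$ has rank~2 and (2) says that $\A$ is cyclotomic over a field. So
Theorem~\ref{main} contains the Evdokimov-Ponomarenko theorem. (Our proof uses the
latter only when all local factors have order at most~4.) The only rings left out
are products of copies of
$$
\ZZ_2,\qquad \ZZ_3,\qquad \F_4,\qquad \ZZ_4,\qquad \ZZ_2[x]/(x^2)
$$
in which no primary component is local. When none of these five rings is a factor
of $R$, the splitting in (2) can be described exactly.

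\begin{theorem}\label{exact}
Suppose that all local factors of $R$ have order at least~$5$. Up to automorphisms
of $R^+$ commuting with $K_R$, the quasiprimitive S-rings over $R$ are precisely
the following:
\begin{enumerate}
\item[{\rm (1)}] the sandwiches whose blocks are ideals of $R$,
\item[{\rm (2)}] for $R=R_1\times\dots\times R_t$ with all $R_a\cong\F_q$, the
rings obtained from a sandwich with blocks $R_a$ by splitting $R^\times$ into the
cosets of a subgroup $K_0$ such that $K_0R_a^\times=R^\times$ for all~$a$.
\end{enumerate}
\end{theorem}

Both theorems rest on a statement about groups in which no automorphisms appear.
Let $\A$ be an S-ring over a finite abelian group $G$. We call a pair $(L,N)$ of
subgroups of $G$ {\it admissible} if any two elements of $G\setminus N$ that are
congruent modulo $L$ lie in the same basic set. Here $L$ and $N$ need not be
$\A$-subgroups.

\begin{theorem}\label{groups}
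Let $\A$ be a primitive S-ring over a finite abelian group $G$, and let $(L,N)$ be
an admissible pair such that
$$
{\rm (a)}\ \ G=L\oplus N\ \mbox{ and }\ |L|\ge5,\qquad\mbox{or}\qquad
{\rm (b)}\ \ L\le N<G\ \mbox{ and }\ |L|\ge3.
$$
Then $\A$ is a sandwich. Its blocks have order at least $|L\cap N|\cdot|G:N|\ge5$,
and one of them contains~$L$.
\end{theorem}

Denote by $\T_m$ the trivial association scheme on $m$ points, and by $H(t,m)$ the
Hamming scheme. Muzychuk~\cite{M} proved that $H(d,m)$ has no nontrivial fusions
for $m\ge5$. Eberhard and Muzychuk~\cite[Corollary~2]{EM} described the primitive
fusions of the finer scheme $\T_m^{\otimes d}$, provided that $m$ exceeds a bound
depending on~$d$. Theorem~\ref{groups} replaces this bound by~5 and allows unequal
factors.

\begin{corollary}\label{fusions}
Let $\cal X$ be a primitive fusion of $\T_{m_1}\otimes\dots\otimes\T_{m_d}$, where
all $m_i\ge5$. Then the coordinates can be divided into $t\ge1$ classes, with the
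same product $m$ of the $m_i$ in each class, so that $\cal X$ lies between
$\T_m^{\otimes t}$ and $H(t,m)$.
\end{corollary}
\proof We regard $\cal X$ as a primitive S-ring over $G=\bigoplus_iG_i$, where
$G_i=\ZZ_{m_i}^+$. For each $i$ the pair $(G_i,\bigoplus_{j\ne i}G_j)$ is
admissible of type~(a). So the S-ring is a sandwich and $G_i$ lies in a block. By
Lemma~\ref{sand} below, the blocks do not depend on~$i$. Hence each block is the
sum of the groups $G_i$ it contains.\bull

The number 5 cannot be lowered in Theorem~\ref{main}, Theorem~\ref{groups} or
Corollary~\ref{fusions}. Let $R=\F_q^5$ with $q=3$ or $q=4$. Divide the nonzero
vectors into classes according to the number of nonzero coordinates, taken
modulo~3 if $q=3$ and modulo~2 if $q=4$. These classes are the level sets of the
form $\sum z_i^2$, respectively of the Hermitian form $\sum z_i\bar z_i$. By Witt's
theorem they are orbits of the isometry group, so they define an S-ring of rank~4,
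respectively~3. The class sizes are $80,90,72$, respectively $528,495$. Since the
isotropic vectors do not form a subgroup, Lagrange's theorem shows that the S-ring
is primitive. All its basic sets are $K_R$-invariant. It is not a sandwich: for
$q=3$ this would force $t\in\{1,5\}$, hence rank $2$ or at least~$6$, and for $q=4$
it would force $t=2$, hence a basic set of size~$62$.

\point
In~\cite{EP} the ring $R$ is called a {\it B-ring} if every quasiprimitive S-ring
over it has rank~2, and the problem of identifying the B-rings is posed.
Theorem~\ref{main} solves it for all rings to which it applies.

\begin{corollary}\label{brings}
Let $R$ satisfy the hypothesis of Theorem~\ref{main} or have odd order. Then $R$ is
a B-ring if and only if it is neither a field of order greater than~$2$ nor a
direct product of two or more rings of the same order.
\end{corollary}
\proof Over a field of order greater than 2, the whole group ring is quasiprimitive
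and has rank greater than~2. Let $R$ be a product of $t\ge2$ rings of order~$m$.
The hypothesis gives $m\ge3$, so the Hamming S-ring is primitive
(Lemma~\ref{sand}). It is an S-ring over $R$ of rank $t+1\ge3$. Conversely, let $R$
be of neither kind. The only rings of odd order outside Theorem~\ref{main} are the
$\ZZ_3^n$ with $n\ge2$, so the theorem applies, and it gives $t=1$ and
case~(1).\bull

For instance, $\F_5\times\F_{25}$, $\ZZ_8\times\ZZ_4$ and $\F_5^2\times\F_7^3$ are
B-rings. We do not decide the question for the rings of even order left out of
Theorem~\ref{main}. For $R=\ZZ_2^n$ the group $K_R$ is trivial, and the question
concerns all primitive S-rings over an elementary abelian 2-group.

We close with the sources of the method. Comparing a structure constant at elements
inside and outside a subgroup is the idea behind Wielandt's proof
of~\cite[Theorem~25.4]{W} and behind the separating subgroup
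theorem~\cite[Theorem~3.1]{EP}. The clique argument in Proposition~\ref{ham} is in
the spirit of Egawa's characterization of Hamming graphs~\cite{Eg}. The closest
predecessor of Theorem~\ref{groups}(b) is due to Bercov~\cite{Be}. He showed that an
abelian group is a B-group if, for an odd prime $p$, its Sylow $p$-subgroup is a
product of two cyclic groups of different orders. As far as we recall, his paper
also treats any Sylow $p$-subgroup with a unique largest cyclic factor, the
exceptions being direct products of subgroups of equal order. We claim no novelty
for that special case.
\medskip

{\bf Notation.} Abelian groups are written additively. For a subgroup $H$ we put
$H^\#=H\setminus\{0\}$. The symmetric difference of sets is denoted by $\sd$, and
the maximal ideal of a local ring $P$ by $\rad(P)$. The unit group of a direct
factor of $R$ is treated as a subgroup of $R^\times$, and $R^\times$ is identified
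with~$K_R$.

\section{S-rings and sandwiches}\label{s2}

\point
Let $G$ be a finite abelian group. For $X\subset G$ let $\xi(X)\in\ZZ[G]$ be the
formal sum of the elements of~$X$. Take a partition of $G$ that has $\{0\}$ as a
class and is preserved by $z\mapsto-z$. If the elements $\xi(X)$, with $X$ a class,
span a subring $\A$ of $\ZZ[G]$, then $\A$ is an {\it S-ring} over~$G$. The classes
are its {\it basic sets}, their number is its {\it rank}, and their unions are the
{\it $\A$-sets}. We write $[z]$ for the basic set containing~$z$. An
{\it $\A$-subgroup} is a subgroup that is an $\A$-set, and $\A$ is {\it primitive}
if $\{0\}$ and $G$ are the only ones.

Sums of $\A$-sets are $\A$-sets, so any $\A$-set generates an $\A$-subgroup. Hence
in a primitive S-ring every basic set other than $\{0\}$ generates~$G$. Looking at
the coefficient of $g$ in $\xi(Z')\xi(-Z)$, we see that for any $\A$-sets $Z,Z'$
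\begin{equation}\label{const}
|\{z\in Z:\ z+g\in Z'\}|\quad\mbox{depends only on }[g].
\end{equation}

Suppose that a group $K$ of automorphisms of $G$ permutes the basic sets of~$\A$.
The $K$-fixed elements of $\A$ form an S-ring, the {\it trace} of~$\A$. Its basic
sets are the unions of the $K$-orbits of basic sets of~$\A$. In particular, an
S-ring over a ring $R$ is quasiprimitive if and only if its trace with respect to
$K_R$ is primitive.

\point
We need three simple properties of sandwiches (cf.~\cite[Section~2]{E}).

\begin{lemma}\label{sand}
Let $\A$ be a sandwich with blocks $H_1,\dots,H_t$ of order $m\ge3$, and let $X$ be
the set of elements of weight~$1$. Then
\begin{enumerate}
\item[{\rm (1)}] for a basic set $Z$, the number of $z\in Z$ with $z_a=0$ does not
depend on~$a$,
\item[{\rm (2)}] $\A$ is primitive,
\item[{\rm (3)}] if $m\ge4$, then $X$ is smaller than every other basic set
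different from $\{0\}$. The blocks are the maximal subgroups contained in
$X\cup\{0\}$, and so they are determined by~$\A$.
\end{enumerate}
\end{lemma}
\proof Let $Z$ consist of elements of weight~$w$. For $x\in H_a^\#$ and $z\in Z$ we
have $z_a=0$ if and only if $\wt(z+x)=w+1$. So (1) follows from (H2), (H3)
and~(\ref{const}).

Let $w\ge1$. By (1), the number $n$ of $z\in Z$ with $z_a\ne0$ is positive and
independent of~$a$. By (H1), the set $Z$ contains all but one element of some coset
of~$H_a$. Hence $\langle Z\rangle\ge H_a$ for all $a$, which proves~(2).

Also $n\ge(m-1)^w$ by (H1). So for $w\ge2$ and $m\ge4$,
$$
w|Z|=tn\ge t(m-1)^w>wt(m-1)=w|X|.
$$
Finally, a subgroup contained in $X\cup\{0\}$ lies in one block, because the sum of
nonzero elements of two different blocks has weight~2.\bull

\section{Theorem on an admissible pair}\label{s3}

In this section we prove Theorem~\ref{groups}. It is the combination of the two
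propositions below. The first one produces a single block, and the second one
recovers the others from it.

\begin{proposition}\label{block}
Under the hypothesis of Theorem~\ref{groups}, let $e\in L^\#$ and $X=[e]$. Then
$G=H\oplus C$, where $H\ge L$, $|H|\ge|L\cap N|\cdot|G:N|$, and
\begin{enumerate}
\item[{\rm (i)}] for each $c\in C$ the set $H^\#+c$ is contained in a basic set,
\item[{\rm (ii)}] $X=H^\#\cup X'$ with $X'\subset C$.
\end{enumerate}
\end{proposition}
\proof We call the cosets of $L$ {\it lines}. Fix a basic set $Z$ and put
$$
d(g)=|Z\sd(Z-g)|,\qquad g\in G.
$$
By (\ref{const}), the function $d$ is constant on basic sets. Let $\overline Z$ be
the union of the lines that have more than half of their points in $Z$, and let
$E=Z\sd\overline Z$. No line has more than $|L|/2$ points in~$E$. Moreover,
$E\subset N$. Indeed, in case (a) a line has exactly one point in $N$, and its other
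$|L|-1$ points lie in one basic set. In case (b) a line is contained either in $N$
or in one basic set. We have
\begin{equation}\label{sym}
d(g)=|\Delta_g\sd E_g|,\qquad\mbox{where}\quad
\Delta_g=\overline Z\sd(\overline Z-g),\quad E_g=E\sd(E-g).
\end{equation}
Note that $\Delta_g$ is a union of lines.

Let $g\notin N$. Then $E$ and $E-g$ lie in different cosets of $N$, so
$|E_g|=2|E|$ and
\begin{equation}\label{excess}
d(g)=2|E|+\sum_{T\subset\Delta_g}\bigl(|L|-2|T\cap E_g|\bigr),
\end{equation}
where $T$ runs over lines. In case (a) we have $|T\cap E_g|\le2$, so every summand
is positive. In case (b) a line meets at most one of the sets $E$ and $E-g$, so
every summand is nonnegative. Thus $d(g)\ge2|E|$ for $g\notin N$. By primitivity,
every basic set other than $\{0\}$ has an element outside~$N$. Therefore
\begin{equation}\label{lower}
d(g)\ge2|E|\qquad\mbox{for all }g\ne0.
\end{equation}

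Suppose that $U$ is a subgroup with $\overline Z+U=\overline Z$, and let $u\in U^\#$.
Then (\ref{sym}) gives $d(u)=2|E|-2|E\cap(E-u)|$. Comparing this with
(\ref{lower}), we obtain:
\begin{equation}\label{one}
d(u)=2|E|,\ \mbox{ and each coset of $U$ has at most one point in $E$.}
\end{equation}
Take $U=L$ first. Then $d(e)=2|E|$, and in case (b) each summand in (\ref{excess})
is at least $|L|-2$. So the summands are positive in both cases. For
$g\in X\setminus N$ we have $d(g)=d(e)=2|E|$, and hence $\Delta_g=\emptyset$.
Consequently $\overline Z+H=\overline Z$, where
$$
H=\langle L,\,X\setminus N\rangle .
$$
The group $H$ does not depend on~$Z$, so (\ref{one}) holds with $U=H$ for every
basic set~$Z$.

Since $X\not\subset N$, every coset of $H$ contains an element $z\notin N$. Take
$Z=[z]$. Then $z\notin E$, so $z\in\overline Z$ and $z+H\subset\overline Z$. By
(\ref{one}), at most one point of $z+H$ lies outside $Z$, and such a point belongs
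to~$N$. We call it {\it exceptional}. As $|H|\ge3$, this notion does not depend on
the choice of~$z$.

The exceptional point of the coset $H$ is $0$, so $H^\#\subset X$. Put
$X'=X\setminus H$. Every $x\in X'$ is exceptional, since otherwise $x+H$ would meet
$X\setminus N$, which lies in~$H$. Hence $C=\langle X'\rangle$ is a subgroup of~$N$.

We claim that every $c\in C^\#$ is exceptional. Write $c$ as a sum of $k\ge1$
elements of~$X'$. The ring $\A$ contains the element
$$
\xi(X\cup\{0\})^k=\bigl(\xi(H)+\xi(X')\bigr)^k=\xi(X')^k+\eta,
$$
where the coefficients of $\eta$ are constant on the cosets of~$H$. The element
$\xi(X')^k$ has a positive coefficient at $c$, and coefficient zero at any
$z\in(c+H)\setminus N$. So $[c]\ne[z]$, which proves the claim.

A coset of $H$ has at most one exceptional point, so $H\cap C=\{0\}$. Since $X$
generates $G$, we get $G=H\oplus C$, and (i) and (ii) follow. Finally, $H+N=G$,
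whence $|H|=|H\cap N|\cdot|G:N|\ge|L\cap N|\cdot|G:N|$.\bull

\begin{proposition}\label{ham}
Let $\A$ be an S-ring over $G=H\oplus C$, where $m=|H|\ge5$, and let $X$ be a basic
set generating~$G$. If conditions {\rm (i)} and {\rm (ii)} of
Proposition~\ref{block} hold, then $\A$ is a sandwich and $H$ is one of its blocks.
\end{proposition}
\proof The basic set $-X$ meets $X$, so $X=-X$. Consider the graph on $G$ in which
$u$ and $v$ are adjacent when $u-v\in X$. Let $\ell(z)$ be the distance from $0$ to
$z$, and let $r(z)$ be the number of common neighbours of $0$ and~$z$. Put
$$
b(z)=|\{x\in X:\ \ell(z+x)>\ell(z)\}|.
$$
The functions $\ell$, $r$ and $b$ are constant on basic sets. By (ii), we have
$\ell(h+c)=\ell(c)+1$ for $h\in H^\#$ and $c\in C$. We claim that for all $x\in X$
and $z\in G$:
\begin{enumerate}
\item[(T1)] $r(x)=m-2$,
\item[(T2)] if $\ell(z)=1$ and $\ell(z+x)=2$, then $r(z+x)=2$,
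\item[(T3)] if $\ell(z+x)>\ell(z)$, then $b(z+x)=b(z)-(m-1)$,
\item[(T4)] if $\ell(z+x)=\ell(z)$, then $[z+x]=[z]$.
\end{enumerate}
Fix $e\in H^\#$. By (\ref{const}), there is $z'\in[z]$ with $z'+e\in[z+x]$. So it
is enough to check the four statements for $x=e$. The common neighbours of $0$ and
$e$ are the elements of $H\setminus\{0,e\}$, which gives (T1). In (T2) we have
$z\in X'$, and the common neighbours of $0$ and $z+e$ are $z$ and~$e$. In (T3) we
have $z\in C$. All elements of $H^\#$ are counted in $b(z)$ and none in $b(z+e)$,
while an element of $X'$ is counted in both or in neither. In (T4) both $z$ and
$z+e$ lie in $H^\#+c$ for some $c\in C$, and (i) applies.

For $x\in X$ let $\Lambda(x)$ be the set of common neighbours of $0$ and~$x$. We
show that it is a clique. Suppose that $y,y'\in\Lambda(x)$ are distinct and
nonadjacent. By (T2) they have exactly two common neighbours, namely $0$ and~$x$.
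But $y+y'$ and $y+y'-x$ are common neighbours as well. Hence
\begin{equation}\label{pair}
y'=x-y,\qquad\mbox{or}\qquad y'=-y\ \mbox{ and }\ 2x=0.
\end{equation}
Assume first that $2x\ne0$, or that $2y=0$ for all $y\in\Lambda(x)$. Then the second
possibility in (\ref{pair}) does not occur, and each vertex of $\Lambda(x)$ is
nonadjacent to at most one other. Since $|\Lambda(x)|=m-2\ge3$, a nonadjacent pair
would have a third common neighbour inside $\Lambda(x)$, which is impossible. So
$\Lambda(x)$ is a clique. In the remaining case there is $y\in\Lambda(x)$ with
$2y\ne0$. By the case just treated, $\{0,y\}\cup\Lambda(y)$ is a clique of size $m$,
and it contains~$x$. By (T1) its vertices other than $0$ and $x$ exhaust
$\Lambda(x)$, which is therefore a clique.

Thus $H_x=\{0,x\}\cup\Lambda(x)$ is a clique of size $m$, and $H_y=H_x$ for all
nonzero $y\in H_x$ by (T1). If $y\in\Lambda(x)$, then $x-y\in\Lambda(x)$. So $H_x$
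contains the difference of any two of its distinct nonzero elements $u,v$. It then
contains $-v=(u-v)-u$ too, and hence it is a subgroup. We conclude that $X$ is the
disjoint union of sets $H_1^\#,\dots,H_t^\#$, where the $H_a$ are subgroups of order
$m$ and $H_1=H$.

Since $b(0)=t(m-1)$, statement (T3) gives $b(z)=(t-\ell(z))(m-1)$ for all~$z$. Let
$z$ be a sum of $k$ nonzero elements taken from $k$ different groups~$H_a$. We show
by induction on $k$ that $\ell(z)=k$. If this holds for $z$, then no element of
these $k$ groups is counted in $b(z)$. So all the other $(t-k)(m-1)$ elements of $X$
are counted, which is the induction step. In particular, $z\ne0$ for $k\ge1$.
Therefore $G=H_1\oplus\dots\oplus H_t$ and $\ell=\wt$, and we have (H2) and (H3).

Two elements with the same support are joined by a sequence of steps, each replacing
one nonzero coordinate by another nonzero one. So (H1) follows from~(T4).\bull

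\section{Proofs of the theorems on rings}\label{s4}

\point {\bf Proof of Theorem~\ref{main}.}
Put $K=K_R$. For a local factor $P$ of $R$, let $U(P)=P^\times$ if $P$ is a field,
and $U(P)=1+\rad(P)$ otherwise. We begin with two lemmas.

\begin{lemma}\label{apply}
Let $\A$ be a quasiprimitive S-ring over $R$, and let $P$ be a local factor of order
at least~$5$. If $U(P)$ fixes every basic set of $\A$, then $\A$ is a sandwich with
blocks of order at least~$|P|$.
\end{lemma}
\proof Write $R=P\times Q$ and $M=\rad(P)$. Put $N=M\times Q$. Let $L=P$ if $P$ is a
field, and $L=M$ otherwise. For $z\notin N$ the set $(z+L)\setminus N$ is the
$U(P)$-orbit of $z$, so the pair $(L,N)$ is admissible. If $P$ is a field, it is of
type~(a). Otherwise $M/M^2$ is a nonzero vector space over $P/M$, so
$|M|^2\ge|P|\ge5$ and the pair is of type~(b). In both cases
$|L\cap N|\cdot|R:N|=|P|$. By Theorem~\ref{groups}, it remains to check that $\A$ is
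primitive.

Let $V$ be a nonzero $\A$-subgroup. Its images under $K$ generate a $K$-invariant
$\A$-subgroup, which must be~$R$. As $N$ is a proper ideal, $V$ has an element
$z\notin N$. Then $V$ contains $(z+L)\setminus N$, and the differences of elements
of this set cover~$L$. So the intersection of all nonzero $\A$-subgroups
contains~$L$. It is a $K$-invariant $\A$-subgroup, and hence it equals~$R$.\bull

A $K$-invariant subgroup need not be an ideal when two residue fields of $R$ have
order~2. This is the reason for the automorphism in the statement of the theorem.

\begin{lemma}\label{ideals}
Let $\B$ be a sandwich over $R^+$ whose basic sets are permuted by~$K$. Suppose that
its blocks have order $m\ge5$ and that no local factor of $R$ has order greater
than~$m$. Then some automorphism of $R^+$ commuting with $K$ maps every block onto
an ideal.
\end{lemma}
\proof By Lemma~\ref{sand}(3), the group $K$ permutes the blocks. We first show that
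it fixes each of them. Otherwise there are a local factor $P$, a block $H$ and
$k\in P^\times$ with $kH\ne H$. For any such $k$, the homomorphism $x\mapsto kx-x$
maps $H$ into~$P$. It sends each nonzero $x$ to an element of weight~2 supported on
the blocks $H$ and~$kH$. So it is injective, and it is bijective because $|P|\le m$.
It follows that $|P|=m$, that $H\cap P=\{0\}$, and that the block $kH$ is the same
for all such~$k$. Hence the stabilizer of $H$ in $P^\times$ has index~2.

If $k'$ lies in this stabilizer, then $(k'-1)H\le H\cap P=\{0\}$. So $k'$ acts
trivially on $H$, and hence on $P=(k-1)H$. This gives $k'=1$. Thus $|P^\times|=2$,
contrary to $|P^\times|\ge|P|/2>2$.

The blocks therefore form a direct decomposition of the finite
$\ZZ[K]$-module~$R^+$. Every element of a local ring is a unit or a difference of
two units. So the submodules of a local factor are its ideals, and the local factors
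are indecomposable modules. By the Krull-Schmidt theorem, they can be distributed
among the blocks so that each block is isomorphic, as a module, to the sum of the
factors assigned to it. The direct sum of these isomorphisms is the required
automorphism.\bull

We now prove the theorem. If all local factors have order at most~4, then some
primary component is local. In this case the Evdokimov-Ponomarenko theorem gives the
conclusion with $t=1$. So assume that the largest local factor has order at least~5.

Let $\B$ be the trace of~$\A$. It is a primitive S-ring, and $K$ fixes all its basic
sets. Apply Lemma~\ref{apply} to $\B$ and the largest local factor, and then apply
Lemma~\ref{ideals}. Replacing $\A$ by its image under the resulting automorphism, we
may assume that $\B$ is a sandwich whose blocks $R_1,\dots,R_t$ are ideals. Then
$R=R_1\times\dots\times R_t$ and $K=R_1^\times\times\dots\times R_t^\times$.

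Let $W$ be a basic set of~$\B$. The abelian group $K$ is transitive on the basic sets
of $\A$ contained in $W$, so they have a common stabilizer~$K_W$. This stabilizer
contains every element of $K$ that fixes a point of~$W$. Suppose that the elements of
$W$ have weight less than~$t$. By Lemma~\ref{sand}(1), for each $a$ there is $z\in W$
with $z_a=0$, and so $R_a^\times\le K_W$. Hence $K_W=K$, that is, $W$ is a basic set
of~$\A$.

Only the basic set $D$ of all elements of weight $t$ remains. Put $K_0=K_D$. This
group fixes every basic set of~$\A$. If $K_0=K$, then $\A=\B$ and we are in case~(1).

Let $K_0\ne K$, so that $D$ splits. Take a local factor $P$ of order at least 5, say
$P\subset R_a$. To obtain (2), after renumbering the blocks, it suffices to show that
$P$ is a field and $P=R_a$. If $P\ne R_a$, then $D$ has an element with zero
$P$-component. If $P=R_a$ is not a field, then $D$ has an element whose $P$-component
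is annihilated by $\rad(P)$. In either case $U(P)$ fixes a point of $D$, so
$U(P)\le K_0$. By Lemma~\ref{apply}, the S-ring $\A$ is itself a sandwich with blocks
of order at least~5.

By Lemma~\ref{sand}(3), the smallest basic set of $\A$ other than $\{0\}$ is unique,
and hence $K$-invariant. So it is also the smallest basic set of $\B$ other
than~$\{0\}$. By the same lemma, $\A$ and $\B$ have the same blocks. But then $D$ is
a basic set of $\A$, a contradiction.\bull

\point {\bf Proof of Theorem~\ref{exact}.}
Let $\A$ be quasiprimitive. Case (1) of Theorem~\ref{main} gives a ring of the first
kind. In case (2) every $R_a$ is a field, all of the same order $q$, and
$D=R^\times$. The group $K$ is regular on $D$, so the basic sets inside $D$ are the
cosets of~$K_0$.

Fix $a$, and let $z$ have support $\{1,\dots,t\}\setminus\{a\}$. The number of
elements $x$ of weight~1 with $z+x\in K_0$ equals $|K_0\cap(z+R_a)|$. It depends only
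on $[z]$, and all such $z$ lie in one basic set. The number is positive when all
nonzero coordinates of $z$ equal~1, so it is positive for all such~$z$. This means
that $K_0R_a^\times=R^\times$.

Conversely, a sandwich whose blocks are ideals is an S-ring over $R$, and it is
primitive by Lemma~\ref{sand}. Let $\A$ be the module obtained from such a sandwich
$\B$ as in~(2). Its partition is preserved by $K$, and in particular by $-1$. If $\A$
is closed under multiplication, then it is an S-ring over $R$ with trace $\B$, and so
it is quasiprimitive.

To check the closure, we extend scalars to $\mathbb C$ and view the group ring as the
algebra of functions on $R$ under convolution. Then $\A$ is spanned by $\B$ and the
nonprincipal characters $\theta$ of $R^\times$ that are trivial on $K_0$, extended by
zero. Write $\theta=\theta_1\otimes\dots\otimes\theta_t$. Since
$K_0R_a^\times=R^\times$, each $\theta_a$ is nonprincipal. Hence $\theta*\xi(I)=0$
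for every nonzero ideal~$I$. By (H1), every element of $\B$ is a linear combination
of the elements $\xi(I)$ with $I$ an ideal. So $\theta*\B\subset{\mathbb C}\theta$.

Let $\theta'$ be another such character. If $\theta\theta'$ is nonprincipal, then so
is each $\theta_a\theta'_a$. In this case $\theta_a*\theta'_a$ equals a Jacobi sum
times $\theta_a\theta'_a$, and $\theta*\theta'$ is a multiple of $\theta\theta'$. If
$\theta\theta'$ is principal, then $\theta_a*\theta'_a$ takes the value
$(q-1)\theta_a(-1)$ at zero and $-\theta_a(-1)$ elsewhere. So $\theta*\theta'$ depends
only on the weight, and it lies in $\B$ by~(H2).\bull

\end{document}
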